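\documentclass[aps,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{The configurational entropy valley of $f(R,T)$ branes with arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the couplings of $f(R,T)=R+\beta R^{2}-\alpha T$ gravity that minimize the configurational entropy (CE) when the scalar potential is left arbitrary. The CE $\sigma_c$ is an inverse length, so we measure it in units of a thickness $L$ built from the dispersion of the energy density. We prove the sharp inequality $\sigma_cL\geq\pi/4$, which Gaussians saturate. We then minimize over all symmetric, asymptotically anti-de Sitter thick branes with concave warp function. In the ghost-free range $\alpha<4/3$, the infimum equals $\pi/4$ if and only if $\alpha\geq1$ or $\beta>0$. For the non-tachyonic sign $\beta\leq0$ the entropic valley is therefore exactly $1\leq\alpha<4/3$. This interval contains the value $\alpha\simeq1.07$ found earlier for a single family of solutions. In general relativity the product $\sigma_cL$ is at least four times its minimal value.
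\end{abstract}

\maketitle

\section{Introduction}

The cosmological constant and hierarchy problems have motivated both extra dimensions and modifications of general relativity. In the Randall--Sundrum scenario \cite{RS} our universe is a brane in five-dimensional anti-de Sitter (AdS) space, and a bulk scalar field can make this brane smooth \cite{DFGK}. In $f(R,T)$ gravity \cite{Harko} the Lagrangian depends on the Ricci scalar $R$ and on the trace $T$ of the energy-momentum tensor. Bazeia, Lob\~ao and Menezes combined the two ideas and obtained thick branes for $f=R-\alpha T$ and $f=R+\beta R^2-\alpha T$ \cite{BLM}. Perturbations of $f(R,T)$ branes and further solutions were studied in \cite{Gu,Rosa}.

The configurational entropy (CE) of Gleiser and Stamatopoulos (GS) \cite{GS} is often used to choose among the parameters of such models. Correa and Moraes \cite{CM} applied it to the two families of solutions of \cite{BLM}. From plots of the CE they reported a minimum at $\alpha\simeq1.07$ in the first model and a valley in the $(\alpha,\beta)$ plane in the second. Similar analyses exist for $f(R)$ \cite{fR}, Gauss--Bonnet \cite{GB} and $f(T,B)$ \cite{fTB} branes. Almeida and Lima \cite{AL} returned to linear $f(R,T)$ gravity with another parametrization and found preferred couplings that include general relativity.

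Each of these works evaluates the CE numerically on a chosen family of solutions. This leaves two difficulties. The selected coupling may reflect the choice of family. Moreover, the CE has the dimension of an inverse length, and in every theory considered here it can be made arbitrarily small by widening the brane. To our knowledge, no entropic bound on the couplings has been obtained that holds for all potentials.

In this work we obtain such a bound. We multiply the CE $\sigma_c$ by a thickness $L$, defined in Eq.~(\ref{L}) from the dispersion used by GS, and denote by $\Sigma(\alpha,\beta)$ the infimum of $\sigma_cL$ over all branes of the theory. For $\alpha<4/3$, and away from the degenerate value $\alpha=4/5$, we prove that
\[
\Sigma(\alpha,\beta)\geq\frac{\pi}{4},\qquad\text{with equality if and only if }\ \alpha\geq1\ \text{ or }\ \beta>0 .
\]
Thus both the depth and the boundary of the entropic valley are determined exactly.

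In Section II we recall the CE and derive its sharp lower bound. Section III contains the field equations and defines the class of branes. In Section IV we construct two families of solutions with nearly Gaussian energy densities. In Section V we determine the valley, and in Section VI we give our conclusions.

\section{The configurational entropy measure and its lower bound}

Let $\rho(y)\not\equiv0$ be real, with $\|\rho\|_*\equiv\|(1+|y|)\rho\|_2<\infty$, and put
\begin{equation}
\mathcal F(\omega)=\frac1{\sqrt{2\pi}}\int e^{i\omega y}\rho(y)\,dy,\qquad g=\frac{|\mathcal F|}{\max|\mathcal F|}.
\end{equation}
The normalized modal fraction of \cite{GS,CM} is $g^2$, so the CE is
\begin{equation}
\sigma_c=\int U(g)\,d\omega,\qquad U(t)=-t^2\ln t^2 .
\end{equation}
GS define the dispersion of $\rho$ as $\int y^2\rho^2dy$. We normalize it by the maximal mode, as is done in the CE itself, and call the result the thickness:
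\begin{equation}\label{L}
L=\frac{\int y^2\rho^2\,dy}{\max|\mathcal F|^2}.
\end{equation}
For $\rho=e^{-y^2/2s^2}$ one finds $L=\sqrt\pi\,s/2$. Under $\rho(y)\to\lambda\rho(ty)$ with $t>0$, we have $\sigma_c\to t\sigma_c$ and $L\to L/t$. The product $\sigma_cL$ therefore depends only on the shape of $\rho$.

We will use the function
\[
\Theta(t)=\int_0^t\sqrt{U(s)}\,ds,\qquad \Theta(1)=\int_0^\infty x^2e^{-x^2}dx=\frac{\sqrt\pi}4 ,
\]
and the Gaussians with a plateau of half-width $W\geq0$,
\begin{equation}
G_W(\omega)=\begin{cases}1,&|\omega|\leq W,\\ e^{-(|\omega|-W)^2/2},&|\omega|\geq W.\end{cases}
\end{equation}

\medskip\noindent\textbf{Proposition 1.} \emph{With $r=g(0)$,}
\begin{equation}\label{floor}
\sigma_cL\geq4\,[2\Theta(1)-\Theta(r)]^2\geq\frac\pi4 .
\end{equation}
\emph{The value $\pi/4$ is attained when $\mathcal F=G_W$. If $\int\rho\,dy=0$, then $\sigma_cL\geq\pi$.}

\medskip\noindent\emph{Proof.} Plancherel's theorem gives $L\geq\int g'^2d\omega$. The function $g$ is even, and on the half-line it rises from $r$ to $1$ and then tends to $0$. By the Cauchy--Schwarz inequality,
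\[
\sqrt{\sigma_cL}\geq\int|g'|\sqrt{U(g)}\,d\omega\geq2\,[2\Theta(1)-\Theta(r)] .
\]
For $\mathcal F=G_W$, direct integration gives $\sigma_c=L=\sqrt\pi/2$. A vanishing total energy means $r=0$. $\square$

\medskip
The method is the classical one of Sz.-Nagy \cite{Nagy} and Bogomolny \cite{Bog}, and the Gaussian appears here as it does in the logarithmic wave equation \cite{BM}. GS expected Gaussians to minimize the CE at fixed dispersion \cite{GS}. Proposition 1 proves this when $\max|\mathcal F|=1$. With the normalization $\int\rho^2dy=1$ the expectation fails: $G_W$ has a CE independent of $W$, while its dispersion $\sqrt\pi/(4W+2\sqrt\pi)$ tends to zero.

We also need to know which densities come close to the bound.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\rho_n$ be even, with $\sigma_cL\to\pi/4$. After rescaling $y$ and passing to a subsequence, there are $\lambda_n>0$ such that $\rho_n/\lambda_n\to\varrho$ in $L^2$, and one of the following holds.}
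\begin{itemize}
\item[(i)] \emph{$\varrho=\pm e^{-y^2/2}$, and the convergence holds in $\|\cdot\|_*$.}
\item[(ii)] \emph{$\varrho=\pm y^{-3}\sin Wy+O(y^{-4})$ at large $y$, for some $W>0$.}
\item[(iii)] \emph{$\varrho=\pm y^{-1}\sin y$.}
\end{itemize}

\noindent\emph{Proof.} Rescale so that $\sigma_c=L$. Let $|\mathcal F_n|$ be maximal at $\omega_n\geq0$, and let $g_n=\mathcal F_n/\mathcal F_n(\omega_n)$, which is real and even. Completing the square in $\sigma_c+L$ gives
\begin{equation}\label{deficit}
\int_0^{\omega_n}\!\big[g_n'^2+U(g_n)\big]d\omega+\int_{\omega_n}^\infty\!\big[g_n'+\sqrt{U(g_n)}\big]^2d\omega=\sigma_c-\frac{\sqrt\pi}2\to0 .
\end{equation}
Note that $U(t)\geq(1-t)^2$ for $e^{-1/2}\leq t\leq1$, and $U(t)\geq t^2$ for $|t|\leq e^{-1/2}$. On $[0,\omega_n]$ the variation of $\Theta(g_n)$ tends to zero. Hence $g_n\to1$ uniformly there, and then $\|g_n-1\|_{H^1(0,\omega_n)}\to0$.

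Choose $t_n>\omega_n$ with $g_n(t_n)=e^{-1/2}$. Set $\gamma_n(s)=g_n(t_n-1+s)$ when the argument is at least $\omega_n$, and $\gamma_n(s)=1$ otherwise. By (\ref{deficit}), $\gamma_n'+\sqrt{U(\gamma_n)}\to0$ in $L^2$ and $\int[\gamma_n'^2+U(\gamma_n)]\,ds\to\sqrt\pi/2$. A subsequence converges locally uniformly to the solution of $\gamma'=-\sqrt{U(\gamma)}$ with $\gamma(1)=e^{-1/2}$ and $|\gamma|\leq1$. This solution equals $1$ for $s\leq0$ and $e^{-s^2/2}$ for $s\geq0$, and its energy is also $\sqrt\pi/2$.

No energy is lost in the limit. Therefore $\gamma_n'\to\gamma'$ strongly in $L^2$, and the energy outside a large interval is uniformly small. Outside that interval $\gamma_n$ stays near $1$ on the left and near $0$ on the right, so the two bounds on $U$ give $\|\gamma_n-\gamma\|_{H^1}\to0$. Since $g_n(0)\to1$, we have $\liminf t_n\geq1$. Thus $\|g_n-G_{W_n}\|_{H^1}\to0$ with $W_n=\max(t_n-1,0)$.

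The $H^1$ norm of $\mathcal F$ is equivalent to $\|\rho\|_*$. If $W_n\to0$ we obtain (i). If $W_n\to W\in(0,\infty)$, integration by parts gives (ii), because $G_W''$ jumps at $\pm W$. If $W_n\to\infty$, then $g_n(W_n\omega)$ tends in $L^2$ to the indicator function of $[-1,1]$, which gives (iii). $\square$

\medskip\noindent\textbf{Lemma 2.} \emph{If $\|\rho_n-\rho\|_*\to0$, $\rho\not\equiv0$, and the total variations of the $\rho_n$ are bounded, then $\sigma_c$ and $L$ converge to their values for $\rho$.}

\medskip\noindent\emph{Proof.} The transforms converge uniformly and obey $|\mathcal F_n|\leq C/|\omega|$. Dominated convergence applies to $U(g_n)$, and the statement for $L$ is immediate. $\square$

\section{$f(R,T)$ theories of gravity and their branes}

We use the conventions of \cite{BLM,CM}:
\begin{equation}
S=\int d^4x\,dy\sqrt{|g|}\left[-\frac14f(R,T)+\frac12\nabla_a\phi\nabla^a\phi-V(\phi)\right],\qquad f=R+\beta R^2-\alpha T,
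\end{equation}
with $ds^2=e^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu-dy^2$ and $A(0)=0$. The choice $\beta=0$ gives the first model solved in those works. Put
\[
p=-A',\qquad h=e^{2A},\qquad b=\frac{4\beta}{3}.
\]
The field equations, Eqs.~(44) of \cite{BLM}, become
\begin{equation}\label{field}
\phi'^2=\frac{6K}{4-3\alpha},\qquad V=\frac{3K-12Q}{4-5\alpha},
\end{equation}
where
\begin{align}
K&=p'+b\,(4p'''-32p'^2-16pp''+10p^2p'),\label{K}\\
Q&=p^2+b\,(5p^4+8pp''-32p^2p'-4p'^2).\label{Q}
\end{align}
Differentiation gives the identity
\begin{equation}\label{bianchi}
Q'=2pK ,
\end{equation}
which yields the scalar field equation. We also have $f_R=1+30bp^2-12bp'$.

The term $-\alpha T$ multiplies the scalar kinetic term in the action by $1-3\alpha/4$ and the potential by $1-5\alpha/4$. We therefore assume throughout that $\alpha<4/3$, so that $\phi$ is not a ghost, and that $\alpha\neq4/5$, so that $V$ does not drop out.

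The energy density used in \cite{BLM,CM} is $h(\phi'^2/2+V)$. Up to the constant factor $6/(4-5\alpha)$, which affects neither $\sigma_c$ nor $L$, it equals
\begin{equation}\label{rho}
\rho=h\,(qK-2Q),\qquad q=\frac{4(1-\alpha)}{4-3\alpha}.
\end{equation}
The range $\alpha<1$ corresponds to $0<q<4/3$, and $1\leq\alpha<4/3$ corresponds to $q\leq0$.

By a \emph{brane} we mean a smooth odd function $p$ with the following properties:
\begin{itemize}
\item $p'>0$, so that the warp function is concave;
\item $p\to p_\infty<\infty$ and all derivatives of $p$ tend to zero as $y\to\infty$, so that the bulk is asymptotically AdS;
\item $K>0$ and $f_R>0$.
\end{itemize}
Since $K>0$, the field $\phi$ is monotonic and Eqs.~(\ref{field}) define $V(\phi)$ on its range. Varying the brane thus amounts to varying the potential. The condition $f_R>0$ ensures stability of the tensor sector \cite{BLM}. For $\beta=0$, concavity already follows from $K>0$. The class contains both families studied in \cite{CM}, whenever $\phi'$ is real and nonzero and gravity is localized.

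The replacement
\begin{equation}\label{scale}
p(y)\to t\,p(ty),\qquad b\to b/t^2
\end{equation}
maps branes to branes and $\rho(y)$ to $t^2\rho(ty)$. Hence
\begin{equation}
\Sigma(\alpha,\beta)=\inf_{\rm branes}\sigma_cL
\end{equation}
depends only on $\alpha$ and on the sign of $\beta$.

The CE alone has no minimum. Indeed, for any fixed couplings, $p=t\tanh ty$ is a brane when $t$ is small, and its CE is $O(t)$.

\section{Two families of solutions}

\subsection{Case 1: $1\leq\alpha<4/3$}

Here the curvature correction can be made negligible, so it suffices to work with $b=0$. Call $p$ a \emph{seed} if it is odd, nondecreasing, Lipschitz and equal to a positive constant for large $y$, and if $p'$ has bounded variation. The density of a seed is $\rho_0=h(qp'-2p^2)$.

\medskip\noindent\textbf{Lemma 3.} \emph{For every seed and every $\beta$, there are branes whose values of $\sigma_cL$ tend to that of $\rho_0$.}

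\medskip\noindent\emph{Proof.} Convolve $p$ with $(2\epsilon)^{-1}{\rm sech}^2(y/\epsilon)$. As $\epsilon\to0$, the corresponding densities converge to $\rho_0$ in $\|\cdot\|_*$ with bounded variation. For fixed $\epsilon$, the smoothed function satisfies $p'>0$ and $|p^{(j)}|\leq C_jp'$ for $j\geq2$. Hence $K=p'[1+O(b)]$ and $f_R=1+O(b)$, and it is a brane for all small $|b|$. Let $b\to0$ with the sign of $\beta$, apply Lemma 2, and restore the given value of $\beta$ by (\ref{scale}). $\square$

\medskip
We now construct seeds whose densities approach a Gaussian in the sense of Lemma 2.

For $\alpha=1$ we have $\rho_0=-2hp^2$. The positive increasing function
\[
\bar p(y)=\frac{e^{-y^2/2}}{\int_y^\infty e^{-z^2/2}dz},\qquad y\geq0,
\]
gives exactly $h\bar p^2=(2/\pi)e^{-y^2}$. Take the seeds $p=\min\{ny,\bar p(y),\bar p(n)\}$ for $y\geq0$. Their densities are uniformly bounded on an initial interval of length $O(1/n)$. From there up to $y=n$ they equal the Gaussian times $1+O(1/n)$, and beyond $y=n$ they decay exponentially at the rate $2\bar p(n)$. They therefore converge as required.

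For $1<\alpha<4/3$, put $a=-q>0$ and solve
\begin{equation}\label{shoot}
ap'=u-2p^2,\qquad u'=2(p-y)u,\qquad p(0)=0,\quad u(0)=u_0>0 .
\end{equation}
Then $(hu)'=-2yhu$, so that $-\rho_0=hu=u_0e^{-y^2}$. We must keep $p'$ positive on a long interval.

Let $\mathcal U$ be the set of $u_0$ for which $p'$ has a zero, and let $y_1$ be the first zero. At $y_1$ we have $ap''=2(p-y_1)u\leq0$. Equality would give $ap'''=-2u<0$, so that $p'<0$ just before $y_1$, which is impossible. Thus the zero is simple, $p(y_1)<y_1$, and $\mathcal U$ is open.

All small $u_0$ belong to $\mathcal U$. As long as $p\leq1$ we have $u\leq u_0e^{2y-y^2}$, and hence $p\leq Cu_0/a<1$. If $p'$ never vanished, then $u\to0$ with $p$ increasing would contradict the first equation in (\ref{shoot}).

Let $(0,u_*)$ be the maximal interval of this form in $\mathcal U$. We claim that $y_1\to\infty$ as $u_0\to u_*$. Suppose instead that $y_1\leq Y$ along a sequence. On $[0,y_1]$ we have $0\leq p\leq Y$ and $|u'/u|\leq2Y$, while $u(y_1)=2p(y_1)^2\leq2Y^2$. These solutions are therefore uniformly bounded. It follows that $u_*$ is finite and belongs to $\mathcal U$, which contradicts maximality.

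Keeping $p$ constant for $y\geq y_1$ gives a seed with
\begin{equation}
-\frac{\rho_0}{u_0}=\begin{cases}e^{-y^2},&0\leq y\leq y_1,\\ e^{-y_1^2-2p(y_1)(y-y_1)},&y\geq y_1.\end{cases}
\end{equation}
Integrating (\ref{shoot}) over $[0,1]$ gives $ap(1)+2p(1)^2\geq u_0/e$, so $p(y_1)$ is bounded away from zero. Hence $-\rho_0/u_0\to e^{-y^2}$ in $\|\cdot\|_*$, with total variation $2$.

\subsection{Case 2: $\beta>0$}

Now let $q\neq0$, and use (\ref{scale}) to set $b=1$. The idea is to surround a thin Gaussian core by an almost empty bulk. The bulk solution is a spatial analogue of the slow-roll solution of quadratic gravity \cite{Star}, cut off by AdS space at high curvature.

\emph{The bulk.} Regard $v=p'$ as a function of $p$. Equation (\ref{Q}) becomes
\begin{equation}\label{abel}
Q=\mathcal Q[v]\equiv p^2+5p^4-32p^2v+4p^2\frac{d}{dp}\Big(\frac{v^2}p\Big).
\end{equation}
Let $\delta$ be small, let $P=1/\delta$, and define
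\[
v_+=\frac{p^2}6+\frac3{92},\qquad v_-=\frac{p^2}6\Big(1-\frac pP\Big).
\]
Substitution gives
\[
\mathcal Q[v_+]=-4\Big(\frac3{92}\Big)^2,\qquad \mathcal Q[v_-]=p^2+\frac{40p^5}{9P}+\frac{5p^6}{9P^2}.
\]
Fix a smooth nondecreasing function $\theta$ that equals $0$ on $[0,1/4]$ and $1$ on $[1/2,1]$. We prescribe the strictly increasing function
\[
Q(p)=\big[\delta+(1-\delta)\theta(p/P)\big]\,\mathcal Q[v_-].
\]
Take $v=v_-$ on $[P/2,P]$, and continue $v$ to smaller $p$ by solving (\ref{abel}). Since $\mathcal Q[v_+]<Q\leq\mathcal Q[v_-]$, comparison for this first-order equation gives $v_-\leq v\leq v_+$ on $(0,P)$. From now on, constants are independent of $\delta$.

By (\ref{abel}),
\[
\frac d{dp}\Big(\frac{v^2}p\Big)=8v-\frac{1+5p^2}4+\frac Q{4p^2}.
\]
The right side is bounded on $(0,1]$, so $v\leq C\sqrt p$ there. The right side is then below $-1/8$ on a fixed interval next to $p=0$. Consequently $v^2/p\to2J$ as $p\to0$, with $J$ between two positive constants.

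The relation $y=\int_0^pds/v(s)$ now defines an increasing function $p_0(y)$ on $y\geq0$. It tends exponentially to $P$, and $p_0(0)=p_0'(0)=0$, $p_0''(0^+)=J$. By (\ref{bianchi}) and the bound $v\leq v_+$,
\begin{equation}\label{K0}
K_0=\frac v{2p}\frac{dQ}{dp}>0\quad(y>0),\qquad f_R\geq\frac{14}{23},\qquad h\leq C(1+p)^{-12}.
\end{equation}
For $p\leq P/4$, the expression for $K_0$ is $v$ times a polynomial in $p$, so (\ref{K}) is a regular third-order equation for $p_0$. Thus $p_0$ is smooth on a fixed interval $[0,y_2]$, with uniform bounds, and $K_0\geq\delta v\geq c\delta y$ there.

We next estimate the bulk density $hX$, where $X=qK_0-2Q$. We have $|X|\leq C\delta(1+p)^4$ for $p\leq P/4$, and $|X|\leq CP^4$ otherwise. Since $v\geq p^2/12$ for $p\leq P/2$, that region has bounded length in $y$. Beyond it, $h$ decays at least at the rate $P$. Together with (\ref{K0}), this gives
\begin{equation}\label{bulk}
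\|hX\|_*\leq C\delta .
\end{equation}
For $y\geq y_2$, Eq.~(\ref{abel}) and the explicit form of $v_-$ give $|dv/dp|\leq C(1+p)$, and hence $|dX/dp|\leq C(1+p)^3$. As $h$ is monotonic and obeys (\ref{K0}), the total variation of $hX$ is bounded.

\emph{The core.} Extend $p_0$ to an odd function. Its second derivative jumps by $2J$ at the origin, so $K$ acquires a Dirac term of weight $8J$. Let $\eta\geq0$ be smooth, even and compactly supported, with $\int\eta=1$. Put $\eta_\epsilon(y)=\eta(y/\epsilon)/\epsilon$, and define
\[
p_\epsilon=p_0+\chi\,(p_0*\eta_\epsilon-p_0),\qquad \delta=\epsilon^{2/3}.
\]
Here $\chi$ is a fixed even cutoff, supported in $|y|<y_2$ and equal to $1$ near the origin.

The part of $K$ that is linear in $p$ commutes with convolution. For $|y|=O(\epsilon)$ we have $p_\epsilon=O(\epsilon^2)$, $p_\epsilon'=O(\epsilon)$ and $p_\epsilon''=O(1)$. There the nonlinear part of $K$ is $O(\epsilon^2)$, and so is $Q$. Where the kernel does not meet the origin, convolution changes each derivative of $p_0$ by $O(\epsilon^2)$, because $\eta$ is even. Hence $Q$ changes by $O(\epsilon^2)$, and
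\begin{equation}
K[p_\epsilon]=8J\eta_\epsilon+K_0*\eta_\epsilon+O(\epsilon^2)
\end{equation}
on the support of $\chi$. Near the origin $K_0\geq c\delta|y|$, so $K_0*\eta_\epsilon\geq c\delta\epsilon\gg\epsilon^2$. Thus $K>0$. The inequalities $p_\epsilon'>0$ and $f_R>0$ also hold for small $\epsilon$, and $p_\epsilon$ is a brane.

Write its density as $8qJ\eta_\epsilon+E$. On $|y|\leq y_2$ we have $E=O(\delta)$ and $E'=O(1)$; for the derivative, use (\ref{bianchi}) and $p_\epsilon p_\epsilon'''=O(\epsilon)$ in the core. Outside this interval, $E$ is $hX$ times a constant $1+O(\epsilon^2)$. So $E$ has bounded variation, and $\|E\|_*\leq C\delta$ by (\ref{bulk}). In the variable $x=y/\epsilon$,
\[
\epsilon\rho(\epsilon x)=8qJ\eta(x)+\epsilon E(\epsilon x),\qquad \|\epsilon E(\epsilon\,\cdot)\|_*^2\leq\frac{C\delta^2}\epsilon=C\epsilon^{1/3}.
\]
The total variation of the last term is $O(\epsilon)$. The rescaled density, divided by $8qJ$, therefore tends to $\eta$ in the sense of Lemma 2.

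\section{CE in $f(R,T)$ theories}

We can now state the main result.

\medskip\noindent\textbf{Theorem.} \emph{Let $\alpha<4/3$ and $\alpha\neq4/5$. Then}
\begin{equation}
\Sigma(\alpha,\beta)=\frac\pi4\quad\text{if }\alpha\geq1\text{ or }\beta>0,\qquad\qquad
\Sigma(\alpha,\beta)>\frac\pi4\quad\text{if }\alpha<1\text{ and }\beta\leq0 .
\end{equation}
\emph{In general relativity, $\Sigma(0,0)\geq\pi$.}

\medskip
The inequality $\Sigma\geq\pi/4$ is Proposition 1. In general relativity $\rho=(hp)'$ has zero integral, so the last statement also follows from Proposition 1. We treat the two regions in turn.

\subsection{CE for $\alpha\geq1$ or $\beta>0$}

For $\alpha\geq1$, the seeds of Case 1 and Lemmas 2 and 3 give branes with $\sigma_cL\to\pi/4$, for every $\beta$.

For $\alpha<1$ and $\beta>0$, Case 2 shows that $\Sigma$ is at most the value of $\sigma_cL$ for any admissible $\eta$. Letting $\eta$ run through smooth truncations of a Gaussian gives $\Sigma=\pi/4$.

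\subsection{CE for $\alpha<1$ and $\beta\leq0$}

Here $0<q<4/3$. Put $\nu=-b\geq0$. The condition $f_R>0$ at infinity, with the monotonicity of $p$, gives
\begin{equation}\label{pbound}
\nu p^2\leq\frac1{30}.
\end{equation}
In this subsection all integrals and norms are taken over $y>0$, and $\rho_-=\max(-\rho,0)$. Define
\[
M=2hQ,\qquad m=hp^2,\qquad \mu=\|m\|_2,\qquad H=h^{(2-q)/q},
\]
and let $y_*$ be the point where $h=1/2$. Since $q<4/3$, we have $H^2\leq h$.

\medskip\noindent\textbf{Lemma 4.} \emph{With constants that depend only on $q$, every brane satisfies:}
\begin{itemize}
\item[(a)] $\rho_-\leq M$, \emph{the ratio $M/h$ is increasing, and} $M(y)\leq C\,m(y+\sqrt\nu)$;
\item[(b)] $\int_y^\infty\sqrt M\leq C\sqrt{h(y)}$;
\item[(c)] $H(y)M(y)\leq(4/q)\int_y^\infty pH\rho_-$;
\item[(d)] $\int\rho\leq\int M$;
\item[(e)] $\mu^2\leq7\int\rho_-m$;
\item[(f)] $\int m\leq\mu^{2/3}$, \ $p\leq C\mu^{2/3}$ \emph{on} $[0,y_*]$, \emph{and} $y_*\geq c\mu^{-2/3}$.
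\end{itemize}

\noindent\emph{Proof.} (a) We have $Q(0)=4\nu p'(0)^2\geq0$, and $Q$ increases by (\ref{bianchi}). Since $\rho=qhK-M$, the first two claims follow. The third is trivial for $\nu=0$. Otherwise scale to $\nu=1$, so that $p<1/5$.

Put $v=p'$, $s=v'/v$ and $z=s-8p$. The inequality $K>0$ implies
\[
z'<\tfrac14-s^2+4ps .
\]
If $z\leq-4$, then $s\leq3z/5$ and $z'<-z^2/3$. This would drive $z$ to $-\infty$ at finite $y$, which is impossible. Hence $v'>-4v$. Integrating over $[y,y+1]$ gives $v(y)\leq5p(y+1)$, and so
\[
Q\leq p^2+4v^2+32p^2v+32pv\leq C\,p(y+1)^2 .
\]
Finally, $h(y)\leq e^{2/5}h(y+1)$.

(b) This follows from (a), since $\sqrt m=-(\sqrt h)'$.

(c) Equations (\ref{bianchi}) and (\ref{rho}) give $(HM)'=(4/q)\,pH\rho$, and $HM$ vanishes at infinity.

(d) Integration by parts, using $h'=-2ph$ and $p(0)=p''(0)=0$, gives
\[
\int hK=2\int m+\nu\int h\,(24p'^2+4p^4),\qquad
\int M=2\int m+\nu\int h\Big(24p'^2+\frac{34}3p^4\Big).
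\]
Therefore $\int hK\leq\int M$ and $\int\rho\leq(q-1)\int M\leq\int M$.

(e) Write $\langle Z\rangle=\int h^2Z$. By (\ref{bianchi}) and one integration by parts,
\[
\int\rho\,m=\Big\langle Q\Big[(2q-2)p^2-\frac q2\,p'\Big]\Big\rangle .
\]
Insert (\ref{Q}) and use the identities
\[
\langle p^jp'\rangle=\frac{4\langle p^{j+2}\rangle}{j+1},\qquad
\langle p^3p''\rangle=4\langle p^4p'\rangle-3\langle p^2p'^2\rangle,\qquad
\langle pp'p''\rangle=2\langle p^2p'^2\rangle-\frac12\langle p'^3\rangle .
\]
The result is
\begin{equation}
\int\rho\,m=\Big(\frac{4q}3-2\Big)\mu^2+\nu\big\langle p^6B(p'/p^2)\big\rangle,\qquad B(x)=10-8q+(48q-56)x^2-4qx^3 .
\end{equation}
For $x\geq0$ we have $B\leq10$ at $q=0$ and $B\leq2$ at $q=4/3$. As $B$ is affine in $q$, it follows that $B\leq10-6q$. Using (\ref{pbound}),
\[
\int\rho\,m\leq\Big(\frac{17q}{15}-\frac53\Big)\mu^2\leq-\frac7{45}\,\mu^2 ,
\]
which implies (e).

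(f) The first claim is H\"older's inequality together with $\int\sqrt m=1$. Since $p$ increases,
\[
\mu^2\geq p(y)^3\int_y^\infty h^2p=\tfrac14\,p(y)^3h(y)^2 .
\]
This gives the second claim. The third follows from $2\int_0^{y_*}p=\ln2$. $\square$

\medskip
Suppose now that a sequence of branes has $\sigma_cL\to\pi/4$. Rescale them by (\ref{scale}) as in Lemma 1, so that $\rho_n/\lambda_n\to\varrho$ in $L^2$ and, along a subsequence, almost everywhere. The rescaled couplings $\nu_n\geq0$ are arbitrary. We exclude every possible limit, passing to further subsequences and omitting the index $n$ where convenient.

\medskip\noindent\emph{Step 1: the positive Gaussian.} If $\varrho=e^{-y^2/2}$, then $\|\rho_-\|_*=o(\lambda)$ and $\int\rho\geq c\lambda$. By (e),
\[
\mu^2\leq o(\lambda)\,\Big\|\frac m{1+y}\Big\|_2 .
\]
The last norm is at most $\mu$. Splitting it at $y_*$ and using (f) shows that it is also at most $C(\mu^{4/3}+\mu^{5/3})$. We use the first bound when $\mu\geq1$ and the second when $\mu\leq1$. In both cases $\mu^{2/3}=o(\lambda)$. Then (d), (a) and (f) give
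\[
\int\rho\leq\int M\leq C\int m\leq C\mu^{2/3}=o(\lambda),
\]
a contradiction.

\medskip\noindent\emph{Step 2: bounds in the remaining cases.} Every other limit has $\varrho_-\not\equiv0$. By (a) and (b), $\int\sqrt{\rho_-}\leq C$, so Fatou's lemma shows that $\lambda_n$ is bounded. By (e), $\mu\leq C\lambda$ is bounded as well. Fix $y_0>0$ at which $\rho_n/\lambda_n$ converges to a negative value. Then $M(y_0)\geq c\lambda$.

We claim that no subsequence of $h_n$ tends to $1$ locally uniformly. If one did, then $p_n\to0$ locally uniformly, by monotonicity. For any $Y$, (c) and $H^2\leq h$ would give
\[
c\,H(y_0)\leq\Big\|\frac\rho\lambda\Big\|_2\|p\|_{L^2(0,Y)}+\Big\|\frac\rho\lambda\Big\|_{L^2(Y,\infty)}\Big(\int m\Big)^{1/2}.
\]
The right side tends to zero when $n\to\infty$ and then $Y\to\infty$, whereas $H(y_0)\to1$. This proves the claim.

If $\lambda_n\to0$, then $\mu\to0$ and (f) would force $h_n\to1$ locally uniformly. We may therefore assume $\lambda_n\to\lambda_*\in(0,\infty)$. By the claim and the concavity of $A$, we may also assume that $h_n(y)\leq e^{-2\kappa y}$ for $y\geq Y_0$, with fixed $\kappa>0$ and $Y_0$. Now (a), (b) and Fatou's lemma give
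\begin{equation}
\int_y^\infty\sqrt{\varrho_-}\leq Ce^{-\kappa y},\qquad y\geq Y_0 .
\end{equation}
This excludes the limits (ii) and (iii) of Lemma 1, whose negative parts decay only as powers of $y$.

\medskip\noindent\emph{Step 3: the negative Gaussian.} It remains to consider $\varrho=-e^{-y^2/2}$, for which the convergence also holds in $L^1$.

Suppose first that $\nu_n$ is bounded away from zero. By (\ref{pbound}), $p\leq p_1$ for a fixed $p_1$. For $y\geq y_0$, the monotonicity of $M/h$ and (c) give
\[
c\,e^{-2p_1y}\leq\frac{M(y)}\lambda\leq\frac{4p_1}q\int_y^\infty\frac{\rho_-}\lambda\;\longrightarrow\;\frac{4p_1}q\int_y^\infty e^{-z^2/2}dz .
\]
This is false for large $y$.

Suppose finally that $\nu_n\to0$. By (f), there is a fixed interval $[0,d_0]$ on which $h\geq1/2$ and $p\leq C$. Let $d<d_0/2$ be small. At a point of convergence in $(0,d/2)$ we have $M\geq\rho_-\geq\lambda_*/2$ for large $n$. Then (a) gives $p(d)\geq c$ for large $n$, with $c$ independent of $d$.

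Take a smooth cutoff $0\leq\chi\leq1$, equal to $1$ on $[0,d]$ and vanishing beyond $2d$. Integration by parts in (\ref{K}), together with (\ref{pbound}), gives
\[
\int K\chi=\int p'\big[(1-10\nu p^2+16\nu p')\chi-16\nu p\chi'-4\nu\chi''\big]\geq\frac23\,p(d)-o(1).
\]
On the other hand, $qhK=\rho+M$ is bounded in $L^2$, since $\|M\|_2\leq C\mu$. Hence $\int K\chi\leq C\sqrt d$. Letting $n\to\infty$ and then $d\to0$ gives a contradiction.

\medskip
All limits are excluded, so $\Sigma>\pi/4$. This completes the proof of the theorem. $\square$

\section{Conclusions}

We have minimized the CE, measured in units of the brane thickness, over all potentials that support a symmetric concave brane in $f=R+\beta R^2-\alpha T$ gravity. The lowest possible value of the infimum is the Gaussian one, $\pi/4$. For $\beta\leq0$, and in particular for $f=R-\alpha T$, it is reached precisely when
\[
1\leq\alpha<\frac43 .
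\]
The value $\alpha\simeq1.07$ of Correa and Moraes lies in this interval, although our criterion does not single out that point. For every $\alpha<1$ there is a gap that no choice of potential can close. In general relativity the infimum is at least $\pi$.

For $\beta>0$ the valley covers all allowed values of $\alpha$, so the CE places no restriction on the trace coupling. This is the sign for which the extra scalar mode of quadratic gravity is tachyonic around flat space, as the oscillatory solutions of the linearized equation $p'+4bp'''=0$ show. We make no claim about the scalar stability of the branes with $\beta\neq0$.

The result has some limits. The gap is obtained by compactness, and we have an explicit value for its lower bound only in general relativity. For $\beta\neq0$, the proof of the gap assumes that the warp function is concave. Some length must be chosen before entropies can be compared, and our valley refers to the thickness (\ref{L}), for which the Gaussian minimality expected by GS is a theorem. Proposition 1 does not use the field equations, so the same bound is available for Gauss--Bonnet, teleparallel and other brane models, where the couplings that saturate it remain to be found.

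\end{document}
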